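\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Local minimizers of the Mahler product via Brunn's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Guberman's theorem on the non-simple vertices of symmetric polytopes that locally minimize the volume product.
It uses one tilt of a facet and the Brunn--Minkowski inequality, without its equality case.
The same computation also leads to a direct proof of Guberman's theorem on non-smooth floating bodies.
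\end{abstract}

\section{Introduction}\label{sec:intro}

A symmetric polytope that locally minimizes the volume product is either a linear image of the cube or has many non-simple vertices in every facet.
Guberman~\cite{Gub} deduced this from a theorem on floating bodies, and deduced that theorem from the rigidity theorem of Meyer and Reisner for shadow systems~\cite[Proposition 7]{MR06}.
Here we prove it without floating bodies, without any theorem on shadow systems, and without induction on the dimension.

This section states the result, Theorem~\ref{thm:mahler}, and its companion on floating bodies, Theorem~\ref{thm:floating}.
Section~\ref{sec:prelim} contains three short lemmas.
Section~\ref{sec:proofs} derives Theorem~\ref{thm:mahler} from them, and then, separately, Theorem~\ref{thm:floating}.
Besides calculus and textbook facts on polytopes~\cite{Zie}, the only result we use without proof is the Brunn--Minkowski theorem.

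\subsection{Mahler's Conjecture}

We write $|K|$ for volume, and call a convex body $K\subset\R^n$ \textbf{symmetric} if $K=-K$.
The polar and the \textbf{Mahler product} of such a body are
\[
K^\circ=\{q\in\R^n:\ip{q}{x}\le 1\text{ for all }x\in K\},\qquad \mathcal P(K)=|K|\,|K^\circ|.
\]
Invertible linear maps do not change $\mathcal P$.

\begin{conjecture}[Symmetric Mahler Conjecture]
Every symmetric convex body $K\subset\R^n$ satisfies $\mathcal P(K)\ge 4^n/n!$, which is the value for the cube.
\end{conjecture}

Mahler~\cite{Mah} settled the planar case by moving vertices of polygons.
In 2006, Campi and Gronchi~\cite{CG} showed that the reciprocal of the polar volume is convex along a symmetric shadow system. Meyer and Reisner~\cite{MR06} removed the symmetry assumption and proved the rigidity theorem: if this reciprocal and the volume are both affine, then the bodies are affine images of one another.
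Local minimality of the cube was shown in 2010 by Nazarov, Petrov, Ryabogin and Zvavitch~\cite{NPRZ}, and that of all Hanner polytopes in 2014 by Kim~\cite{Kim}.
The case $n=3$ is due to Iriyeh and Shibata~\cite{IS}, and in May 2026 Chen, Li, Xi and Xu~\cite{CLXX1,CLXX2} reproved it with shadow systems that preserve the face lattice.
In October 2026, OpenAI~\cite{OAI} announced a proof in all dimensions.
That statement concerns the global minimum, whereas the following one concerns all local minima.

\begin{theorem}[Guberman~\cite{Gub}]\label{thm:mahler}
Let $l\in\N$. Suppose that $\mathcal P$, restricted to the symmetric polytopes in $\R^n$ with at most $l$ vertices, has a local minimum at $K$. Then one of the following holds.
\begin{enumerate}[label=\textit{(\roman*)}]
\item In each facet of $K$, at least $n-1$ vertices have degree $n+1$ or more in the graph of $K$.
\item $K$ is a linear image of $[-1,1]^n$.
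\end{enumerate}
\end{theorem}

Our deformation is the one in~\cite{Gub}: a pair of opposite facets is tilted while their non-simple vertices stay fixed.
Its polar is an admissible shadow system of the kind used in~\cite{CLXX1,CLXX2}, where floating bodies do not appear but the decisive step is again the rigidity theorem.
Facets were also tilted by Rademacher~\cite{Rad} in work on the isotropic constant, and second variations of $\mathcal P$ were studied in~\cite{HHL}.

The new point is the choice of the axis of the tilt.
In~\cite{Gub} the axis passes through the centroid of the facet, so it balances the \emph{first} moments of the two parts into which it cuts the facet.
We balance their \emph{second} moments.
The second variation of the volume is the derivative of a second moment of sections, so for this axis Brunn's theorem gives its sign at once.

\subsection{Floating Bodies}

For $0<\delta<\frac12$, the \textbf{floating body} $K_{[\delta]}$ is the intersection of the closed halfspaces $A$ with $|K\setminus A|=\delta|K|$.
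The notion goes back to Dupin~\cite{Dup}.
Meyer and Reisner~\cite{MR91}, and independently Ball, showed that for symmetric $K$ all these halfspaces support $K_{[\delta]}$.
The next theorem is no longer needed for Theorem~\ref{thm:mahler}, but it is the other main result of~\cite{Gub}, so we prove it too, using neither~\cite{MR91} nor~\cite{MR06}.

\begin{theorem}[Guberman~\cite{Gub}]\label{thm:floating}
Let $K\subset\R^n$ be a symmetric polytope and $0<\delta<\frac12$.
If $H$ is one of two distinct hyperplanes that support $K_{[\delta]}$ at the same point, then
\[
K\cap\Conv(H,-H)=T(L\times[-1,1])
\]
for some symmetric polytope $L\subset\R^{n-1}$ and some invertible linear map $T$.
\end{theorem}

\section{Preliminary facts}\label{sec:prelim}

Throughout this section, $n\ge2$ and $K\subset\R^n$ is a symmetric polytope with nonempty interior.
Its facets are given by the inequalities $\ip{q}{x}\le1$, where $q$ runs over the vertices of $K^\circ$.
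A vertex of $K$ is \textbf{simple} if it has degree $n$, or equivalently if it lies in exactly $n$ facets. All other vertices have larger degree.

Fix a facet $F=K\cap\{\ip{p}{x}=1\}$, and let $Q$ be the polyhedron defined by the inequalities with $q\ne\pm p$.
The \textbf{tilt} of $K$ in a direction $w\in\R^n$ is
\[
K_t=Q\cap\{x:|\ip{p-tw}{x}|\le1\}.
\]
For small $|t|$ this is a symmetric polytope, and $K_t\to K$ as $t\to0$.

\subsection{Perturbations of polytopes}

We first check that suitable tilts preserve the number of vertices and change the polar volume affinely. Versions of this lemma appear in~\cite{Gub,CLXX2}.

\begin{lemma}\label{lem:tilt}
Suppose that $w$ is orthogonal to every non-simple vertex of $K$ in $F$.
Then, for small $|t|$, the polytope $K_t$ has the same face lattice as $K$, and $|K_t^\circ|$ is an affine function of $t$.
\end{lemma}

\begin{proof}
Put $q(t)=\pm(p-tw)$ for $q=\pm p$, and $q(t)=q$ otherwise.
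For a vertex $v$ of $K$, let $A(v)$ be the set of those $q$ with $\ip{q}{v}=1$. The system
\[
\ip{q(t)}{x}=1\qquad(q\in A(v))
\]
has rank $n$ for small $|t|$, and it has a solution $v(t)$ that tends to $v$.
Indeed, if $v$ is simple the system is square, and otherwise $v$ itself is a solution.
The remaining inequalities stay strict at $v(t)$, so $v(t)$ is a vertex of $K_t$.
Conversely, by compactness, for small $|t|$ any set of inequalities that is tight at a point of $K_t$ is also tight at a point of $K$, and so is contained in some $A(v)$.
A vertex is determined by its tight inequalities, so $K_t$ has no other vertices.
Thus $K_t$ and $K$ have the same incidences between vertices and inequalities, hence the same face lattice. So do their polars.

Order the vertices $q$. Triangulate the proper faces of $K_t^\circ$ by increasing dimension, joining the first vertex of each face to the triangulations of its facets that miss this vertex.
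This standard (pulling) construction uses only the face lattice. Therefore
\[
|K_t^\circ|=\frac1{n!}\sum\bigl|\det(q_1(t),\dots,q_n(t))\bigr|,
\]
where the list of simplices $(q_1,\dots,q_n)$ does not depend on $t$.
No boundary simplex contains both $p$ and $-p$, so each determinant is affine in $t$. It is nonzero at $t=0$, so it keeps its sign.
\end{proof}

\subsection{Variations of volume}\label{sec:variation}

Next we differentiate $|K_t|$ twice. Here $w$ may be any vector that is not a multiple of $p$.
After a linear change of coordinates, acting dually on $p$ and $w$, we may assume that $p=e_n$ and $w=e_1$.
Write $x=(y,s)\in\R^{n-1}\times\R$, and for $-1\le s\le1$ put
\[
D_s=\{y:(y,s)\in K\},\qquad D=D_1,\qquad I(s)=\int_{D_s}y_1^2\,dy.
\]
Thus $F=D\times\{1\}$ and $D_{-s}=-D_s$. Derivatives at $s=\pm1$ are one-sided.
The following computation is classical in the theory of flotation.

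\begin{lemma}\label{lem:variation}
The function $f(t)=|K_t|$ satisfies $f'(0)=2\int_Dy_1\,dy$ and $f''(0)=2I'(1)$.
\end{lemma}

\begin{proof}
The two moving facets contribute equally, so Fubini's theorem gives
\[
f(t)-f(0)=2\int_{\R^{n-1}}\int_1^{1+ty_1}\mathbf 1_Q(y,s)\,ds\,dy .
\]
Substituting $s=1+\tau y_1$ and differentiating, we get, for small $|t|$,
\[
f'(t)=2\int_{\R^{n-1}} y_1\,\mathbf 1_Q(y,1+ty_1)\,dy .
\]
This gives $f'(0)$.

Let $h$ be an affine function of $y$. The polytope $\{y:(y,1+th(y))\in Q\}$ equals $D$ at $t=0$, and is defined by
\[
\ip{q'}{y}\le1-q_n-tq_nh(y),\qquad q=(q',q_n)\ne\pm p .
\]
An $(n-2)$-face of $K$ lies in exactly two facets, so each facet of $D$ comes from exactly one of these inequalities.
At $t=0$ this facet moves with outward normal velocity $\kappa h$, where $\kappa=-q_n/\|q'\|$.
Hence, for continuous $\varphi$,
\begin{equation}\label{eq:boundary}
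\frac{d}{dt}\Big|_{t=0}\int_{\R^{n-1}}\varphi(y)\,\mathbf 1_Q(y,1+th(y))\,dy=\int_{\partial D}\varphi h\kappa .
\end{equation}
(Different inequalities interact only within distance $O(|t|)$ of the faces of $D$ of codimension at least two, a region of volume $O(t^2)$. For $n=2$ the measure on $\partial D$ is counting measure.)
The choices $(\varphi,h)=(y_1,y_1)$ and $(\varphi,h)=(y_1^2,1)$ give the same right-hand side, so
\begin{equation}\label{eq:second}
\tfrac12f''(0)=\int_{\partial D}y_1^2\kappa=I'(1).\qedhere
\end{equation}
\end{proof}

\subsection{Moments of sections}

It remains to find the sign of $I'(1)$. We use the Brunn--Minkowski theorem~\cite[Theorem 7.1.1]{Sch} in Brunn's form.

\begin{fact}\label{fact:brunn}
For a convex body in $\R^{d+1}$, the $d$-th root of the volume of its sections by parallel hyperplanes is concave on the interval where they are nonempty.
If this function is constant, then the body is the sum of a section and a segment.
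\end{fact}

The second sentence is needed only for Theorem~\ref{thm:floating}.

\begin{corollary}\label{cor:moments}
Let $C\subset\{y_1\ge0,\ |s|\le1\}$ be a convex body in $\R^n$, let $k\in\{1,2\}$, and put $G(s)=\int y_1^k\,\mathbf 1_C(y,s)\,dy$.
If $G(1)=G(-1)>0$, then $G\ge G(1)$ on $[-1,1]$, and either $G$ is constant there or $G'(1)<0<G'(-1)$.
\end{corollary}

\begin{proof}
$G(s)$ is the volume of the section at height $s$ of the convex body
\begin{equation}\label{eq:lift}
\{(y,s,z):(y,s)\in C,\ z\in[0,y_1]^k\}\subset\R^{n+k}.
\end{equation}
So $G^{1/(n+k-1)}$ is a concave function with equal values at $\pm1$.
\end{proof}

Write $r_+=\max(r,0)$. The next lemma takes the place of the rigidity theorem.

\begin{lemma}\label{lem:balanced}
If $\int_Dy_1|y_1|\,dy=0$ and $I'(1)\ge0$, then $K=\Conv(F,-F)$.
\end{lemma}

\begin{proof}
Let $J(s)=\int_{D_s}(y_1)_+^2\,dy$. By symmetry $I(s)=J(s)+J(-s)$, and the two hypotheses say that
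\[
J(1)=J(-1)>0,\qquad J'(1)\ge J'(-1).
\]
By Corollary~\ref{cor:moments}, $J$ is constant.
Define $\widetilde J$ in the same way for $\widetilde K=\Conv(F,-F)\subset K$.
It agrees with $J$ at $\pm1$, so the corollary gives $\widetilde J\ge J$.
Integrating in $s$, we find that $\int_{K\setminus\widetilde K}(y_1)_+^2=0$.
By symmetry $\int_{K\setminus\widetilde K}y_1^2=0$, and so $K=\widetilde K$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:mahler} and~\ref{thm:floating}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mahler}]
For $n=1$, case \textit{(ii)} holds. Let $n\ge2$, and suppose that some facet $F_0$ contains at most $n-2$ non-simple vertices of $K$.
Let $E$ be their linear span, so that $\dim E^\perp\ge2$.

\begin{claim}
If all non-simple vertices in a facet $F$ belong to $E$, then $K=\Conv(F,-F)$.
\end{claim}

The function
\[
w\longmapsto\int_F\ip{w}{x}\,|\ip{w}{x}|\,dx
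\]
is odd and continuous on the unit sphere of $E^\perp$, which is connected. So it vanishes at some $w$.
Let $K_t$ be the tilt at $F$ in this direction.
By Lemma~\ref{lem:tilt}, for small $|t|$ the polytopes $K_{\pm t}$ have at most $l$ vertices, and $|K_t^\circ|\,|K_{-t}^\circ|\le|K^\circ|^2$.
Local minimality gives $\mathcal P(K_t)\mathcal P(K_{-t})\ge\mathcal P(K)^2$, and therefore
\[
|K_t|+|K_{-t}|\ge2\sqrt{|K_t|\,|K_{-t}|}\ge2|K|.
\]
Since $\ip{w}{x}$ changes sign on $F$, the vector $w$ is not a multiple of $p$, and we may use the coordinates of Section~\ref{sec:variation}.
Then $\int_Dy_1|y_1|\,dy=0$ by the choice of $w$, and $I'(1)=\frac12f''(0)\ge0$ by Lemma~\ref{lem:variation}.
Lemma~\ref{lem:balanced} now proves the claim.

Applied to $F_0$, the claim shows that every vertex of $K$ lies in $F_0$ or $-F_0$.
Hence \emph{all} non-simple vertices of $K$ lie in $E$, and the claim applies to every facet.
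Thus each vertex of $K$ lies in exactly one facet from each opposite pair.
Some vertex lies outside $E$ and is therefore simple, so there are exactly $n$ pairs.
A bounded intersection of $n$ symmetric slabs in $\R^n$ is a linear image of the cube.
\end{proof}

For floating bodies the axis cannot be chosen, since it must pass through the centroid.
So we need a version of Lemma~\ref{lem:balanced} for first moments.
The inequality $I'(1)\le0$ obtained in its proof is the infinitesimal form of the theorem in~\cite{MR91}.
Matching pieces of equal mass is a classical device, used for instance by Busemann~\cite{Bus}.

\begin{lemma}\label{lem:centered}
In the setting of Section~\ref{sec:variation}, suppose that $\int_Dy_1\,dy=0$ and $I'(1)\ge0$.
Then $K=(D_0\times\{0\})+[-u,u]$ for some $u$ with $u_1=0$ and $u_n=1$.
\end{lemma}

\begin{proof}
Let $M=\int_D(y_1)_+\,dy=\int_{-D}(y_1)_+\,dy$. For $0<m\le M$, define $a=a(m)\ge0$ and $b=b(m)\ge0$ by
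\[
\int_{D\cap\{y_1\ge a\}}y_1\,dy=m=\int_{(-D)\cap\{y_1\ge b\}}y_1\,dy .
\]
Both decrease continuously to $0$ as $m$ increases to $M$. Also $dm=-a\,g(a)\,da$, where $g(a)$ is the $(n-2)$-dimensional volume of $D\cap\{y_1=a\}$. Put
\[
C_m=K\cap\Bigl\{y_1\ge\frac{1+s}2\,a+\frac{1-s}2\,b\Bigr\},\qquad G_m(s)=\int y_1\mathbf 1_{C_m}(y,s)\,dy .
\]
Then $G_m(\pm1)=m$.
We differentiate as in~\eqref{eq:boundary}, noting that the additional facet of the section moves inward with velocity $(a-b)/2$.
Corollary~\ref{cor:moments} gives
\[
0\ge G_m'(1)=\int_{\partial D\cap\{y_1>a\}}y_1\kappa\;-\;\frac{a-b}2\,a\,g(a),
\]
with equality only if $G_m$ is constant. Integration over $0<a<\max_Dy_1$ yields
\begin{equation}\label{eq:half}
\int_{\partial D}(y_1)_+^2\kappa\le\frac12\int_0^M(a-b)\,dm .
\end{equation}
Replacing $y_1$ by $-y_1$ interchanges $a$ and $b$.
Adding the resulting inequality to~\eqref{eq:half} and using~\eqref{eq:second}, we get $I'(1)\le0$.

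By hypothesis, then, \eqref{eq:half} is an equality, and $G_m$ is constant for almost every $a$.
Letting $a\to0$ shows that $G_M$ is constant.
By Fact~\ref{fact:brunn}, the body~\eqref{eq:lift} with $C=C_M$ and $k=1$ is the sum of a section and a segment, and hence so is its projection $C_M=K\cap\{y_1\ge0\}$.
Thus $C_M=(C_M\cap\{s=0\})+[-u,u]$ with $u_n=1$.
Since $0\in C_M$, we have $\pm u\in C_M$, so $u_1=0$.
The lemma follows because $K=C_M\cup(-C_M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floating}]
The hypothesis forces $n\ge2$. Put
\[
\Sigma_p=\{x:|\ip{p}{x}|\le1\},\qquad W(p)=|K\cap\Sigma_p|,\qquad\lambda=(1-2\delta)|K|.
\]
The function $W$ is continuous, equals $|K|$ on $K^\circ$, and strictly decreases to $0$ along each ray from the origin once the ray leaves $K^\circ$.
The set $S=\{W\ge\lambda\}$ is compact, with boundary $\{W=\lambda\}$.
The halfspaces defining $K_{[\delta]}$ are $\{\ip{p}{x}\le1\}$ for $p\in\partial S$, so $K_{[\delta]}=S^\circ$.

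\begin{claim}
Suppose that $W(p)<|K|$, that $w\ne0$, and that $t\mapsto W(p-tw)$ has a local minimum at $0$.
Then for every $t\in\R$, the set $K\cap\Sigma_{p-tw}$ is contained in a body of volume $W(p)$ of the form $T(L\times[-1,1])$, with $L$ and $T$ as in the theorem.
\end{claim}

By strict monotonicity along rays, $w$ is not a multiple of $p$, so we may take $p=e_n$ and $w=e_1$.
The polytope $K'=K\cap\Sigma_p$ has a facet in $\{s=1\}$. Let $Q$ and $f$ be defined for $K'$ and this facet.
The inequalities of $Q$ are facet inequalities of $K$, so $K\subset Q$, and for small $|t|$,
\[
f(t)=|Q\cap\Sigma_{p-tw}|\ge W(p-tw)\ge W(p)=f(0).
\]
Hence $f'(0)=0$ and $f''(0)\ge0$.
By Lemmas~\ref{lem:variation} and~\ref{lem:centered}, $K'=(L\times\{0\})+[-u,u]$ for a symmetric polytope $L$ and a vector $u$ with $\ip{w}{u}=0$ and $\ip{p}{u}=1$. Consequently $Q=(L\times\{0\})+\R u$.
For every real $t$, the volume-preserving shear $x\mapsto x+t\ip{w}{x}u$ maps $K'$ onto $Q\cap\Sigma_{p-tw}$, which contains $K\cap\Sigma_{p-tw}$.
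This proves the claim.

It follows that $S$ is convex.
Otherwise, on some segment with endpoints in $S$, the function $W$ would attain a minimum smaller than $\lambda$ at an interior point. The claim would then give $W<\lambda$ at the endpoints.
Thus $(K_{[\delta]})^\circ=S$.

Now let $H=\{\ip{p_0}{x}=1\}$ and $\{\ip{p_1}{x}=1\}$ be distinct hyperplanes supporting $K_{[\delta]}$ at the same point.
Then $[p_0,p_1]\subset\partial S$, so $W=\lambda$ on this segment.
By the claim, applied at the midpoint, $K\cap\Sigma_{p_0}$ is contained in a body $T(L\times[-1,1])$ of volume $\lambda$.
But $K\cap\Sigma_{p_0}=K\cap\Conv(H,-H)$ itself has volume $\lambda$, so the two bodies coincide.
\end{proof}

The proof of Theorem~\ref{thm:mahler} compares $K$ only with nearby symmetric polytopes that have the same face lattice.
Local minimality in this weaker sense passes from $K$ to $K^\circ$, and the non-simple vertices of $K^\circ$ correspond to the facets of $K$ that are not simplices.
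Applying the proof to both polytopes recovers the self-dual statement of~\cite{Gub}.

\begin{theorem}
Suppose that a symmetric polytope $K\subset\R^n$ locally minimizes $\mathcal P$ among the symmetric polytopes with its face lattice, as it does under the hypothesis of Theorem~\ref{thm:mahler}. Then one of the following holds.
\begin{enumerate}[label=\textit{(\roman*)}]
\item Each facet of $K$ contains at least $n-1$ non-simple vertices, and each vertex lies in at least $n-1$ facets other than simplices.
\item $K$ is a linear image of the cube.
\item $K$ is a linear image of the cross-polytope.
\end{enumerate}
\end{theorem}

\end{document}
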